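# A nonuniqueness theorem for the analytic Cauchy problem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Cauchy–Kovalevskaya solution of a nonlinear equation in two variables need not be its only smooth solution. The Gevrey regularity of the example is optimal. We also prove uniqueness at an equilibrium for every autonomous first order system in the plane.

## Introduction

Let $F$ be real analytic and consider, for a vector valued function of two variables, the Cauchy problem
$$
u_t=F(x,t,u,u_x),\qquad u(x,0)=u_0(x). \tag{0.1}
$$
If $u_0$ is analytic, the Cauchy–Kovalevskaya theorem provides exactly one analytic solution near the origin. Can there be a second solution which is only $C^\infty$? For linear equations Holmgren's theorem rules this out. For nonlinear ones, the difference of two solutions satisfies a linear system whose coefficients are merely smooth, and Cohen's example [C] shows that even a single smooth planar vector field may lack uniqueness.

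Local integrability excludes Cohen's phenomenon, thanks to the approximation formula of Baouendi and Treves [BT]. For locally integrable planar vector fields, Berhanu and Hounie [BH] characterized a much stronger uniqueness property. The method of first integrals also extends to one nonlinear first order equation, holomorphic in the unknown and its derivatives, and yields Holmgren's theorem in that case ([BGT], [M1]). On the other hand, Métivier [M2] showed in 1993 that Holmgren's theorem fails for analytic nonlinear systems. His examples have more than two independent variables, and their Cauchy data carry the nonanalytic coefficient of a linear counterexample. We know of no published answer either for two variables or for analytic data (see [M3] and [LL, §2.1] for later discussions).

Here we answer both questions with one example. The equation
$$
u_{tt}-t^4u_{xx}+iu_x=|u|^2 \tag{0.2}
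$$
has a smooth solution that vanishes for $t\le0$ but in no neighborhood of the origin. This solution is of Gevrey class $4$ in $x$, and in every smaller Gevrey class the zero solution is unique (Theorem 1.1). A real scalar polynomial equation of order four with the same behavior follows (Corollary 2.1). In the positive direction, we prove that if $F$ does not depend on $(x,t)$ and $u_0$ is an equilibrium, then (0.1) has only one smooth solution (Theorem 3.1). Unlike Carleman's theorem [Ca], this requires no assumption on the characteristics. The equilibrium hypothesis cannot be dropped.

The linear part of (0.2) violates the Levi condition of Ivrii and Petkov [IP], and $4$ is the critical Gevrey index for its well-posedness [I]. Degenerate operators in the plane are known to lose uniqueness when a suitably designed smooth potential is added ([N], [CJS]). In (0.2) the potential is $\bar u$, so the solution has to produce it by itself. The linear part amplifies a frequency $n>0$ by a factor $\exp(cn^{1/4})$, and does so before the time $n^{-1/4}$. Two amplified waves of frequencies $N+n$ and $N$ create a very small wave of frequency $n\ll N$, which is then amplified in turn. We run this process down from infinite frequency.

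Quadratic transfer from high to low frequencies was used in [BP], and infinite chains of such transfers were used in [CP] for Navier–Stokes flows that are singular at the initial time. Algebras of Fourier series with time dependent weights appear in [M3]. Our Carleman estimate is a planar variant of Treves' inequality [T], with a saddle in place of a convex weight.

Sections 1 and 2 contain the proof of Theorem 1.1, apart from a turning point computation given in the Appendix. Section 3 treats equilibria.

## 1. A nonzero solution with zero Cauchy data

Set $P=\partial_t^2-t^4\partial_x^2+i\partial_x$. We say that $u$ is of class $G^\sigma$ in $x$ if $|\partial_x^ku|\le C^{k+1}k!^\sigma$ on its domain for all $k$.

**Theorem 1.1.** *There exist $T>0$ and $u\in C^\infty(\mathbb R\times(-\infty,T))$, $2\pi$-periodic and of class $G^4$ in $x$, such that*

1. *$Pu=|u|^2$;*
2. *$u=0$ for $t\le0$;*
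3. *for a sequence $s_j\searrow0$, $u$ has no zero on the lines $t=s_j$.*

*Conversely, let $u\in C^\infty((-a,a)\times[0,T))$ satisfy (1) and $u(x,0)=u_t(x,0)=0$. If $u$ is of class $G^\sigma$ in $x$ for some $\sigma<4$, then $u=0$ on $(-\delta,\delta)\times[0,\delta)$ for some $\delta>0$.*

We begin with the linear equation. For $n\in\mathbb Z$ and $0\le t\le1$ put
$$
q_n(t)=n-t^4n^2,\qquad p_n=\sqrt{\max(q_n,0)},\qquad R_n(t)=\int_t^1p_n(s)\,ds,
$$
so that $P(v(t)e^{inx})=(v''-q_nv)e^{inx}$. The function $p_n$ is nonincreasing and vanishes unless $0<n<t^{-4}$. For $n\ge0$,
$$
R_n(0)=\gamma n^{1/4},\qquad \gamma=\int_0^1\sqrt{1-\tau^4}\,d\tau\in(4/5,1).
$$
The positive part of $\xi-t^4\xi^2$ is $1$-Lipschitz in $\xi$, and $q_{kn}\le kq_n$ for $k\ge1$. Hence
$$
|p_n-p_{n'}|\le|n-n'|^{1/2},\qquad p_{kn}\le k^{1/2}p_n\quad(k\ge1). \tag{1.1}
$$
Let $t\mapsto G_n(t,s)$ be the solution of $v''=q_nv$ with $v(s)=0$, $v'(s)=1$. For $n\ge1$ let $\phi_n$ be the solution with
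$$
\phi_n(0)=e^{-R_n(0)},\qquad \phi_n'(0)=\sqrt n\,\phi_n(0).
$$

**Lemma 1.2.** *For $0\le s\le t\le1$,*
$$
|G_n(t,s)|\le e^{R_n(s)-R_n(t)},\qquad |\phi_n(t)|\le3\sqrt n\,e^{-R_n(t)}.
$$
*On $[0,n^{-1/4}]$ we have $\phi_n'\ge p_n\phi_n$ and $\phi_n\ge e^{-R_n}$.*

*Proof.* The case $n=0$ is trivial. Let $n\ne0$ and drop the index. Suppose $v''=qv$, $v(s)\ge0$, $v'(s)>0$, and let $t^*$ be the first zero of $v'$ after $s$, or $1$ if there is none. On $[s,t^*]$ we have $v\ge0$, so $y=v'+pv$ satisfies $y'=qv+pv'+p'v\le py$. Since $v'\le y$,
$$
|v(t)|\le\big(v(s)+y(s)\big)e^{R(s)-R(t)} \tag{1.2}
$$
on that interval. If $t^*<1$ then $q(t^*)<0$, for otherwise $v'$ would be nondecreasing up to $t^*$. Beyond $t^*$ we therefore have
$$
(v^2-v'^2/q)'=q'v'^2/q^2\le0, \tag{1.3}
$$
so $|v(t)|\le v(t^*)$ and (1.2) persists. This gives both upper bounds.

On $[0,n^{-1/4}]$ the function $\phi$ is positive, and $z=\phi'-p\phi$ satisfies $z'=-pz-p'\phi\ge-pz$, $z(0)=0$. Thus $z\ge0$, and the lower bound follows. $\square$

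The next lemma says that the frequencies $N+n$ and $N$ excite the frequency $n$ early enough for it to receive nearly all of its amplification. It is proved in the Appendix.

**Lemma 1.3.** *Let $b\ge10$ and $\mu$ be integers, with $\mu$ sufficiently large in terms of $b$. Let $N=(b\mu)^4$, $\mu^4\le n\le2\mu^4$, $t'=1/(2b\mu)$ and $t''=1/(2\mu)$. There is a number $K\ge\exp(\gamma\mu-3\mu/b)$ such that*
$$
\Big|\int_{t'}^tG_n(t,s)\phi_{N+n}(s)\phi_N(s)\,ds-K\phi_n(t)\Big|\le18N\,e^{R_n(t'')-R_n(t)},\qquad t''\le t\le1.
$$

*Proof of Theorem 1.1.* We use an integer $b\ge10$ and an integer $J$ that is large in terms of $b$. Set
$$
\mu_j=b^j,\qquad N_j=\mu_j^4,\qquad g_j=\gamma\mu_j,\qquad t_j=\frac1{2\mu_j},\qquad r_j=R_{N_j}.
$$
Then
$$
r_j(0)=g_j,\qquad 0.3\,g_j\le r_j(t_j)\le g_j/2,\qquad r_j(t)=0\ \text{ for }t\ge2t_j. \tag{1.4}
$$
In this section the constants in $O(\cdot)$ are absolute. Since $J$ is large, fixed powers of $j$ and $\mu_{j+1}$ are $e^{O(\mu_{j-2})}$ for $j\ge J$.

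We treat the functions $e^{iN_jx}$, $j\ge J$, as independent variables $z_j$. Thus we work with formal series $f=\sum f_mz^m$, where $m=(m_j)_{j\ge J}$ runs over the finitely supported integer sequences. The frequency of $z^m$ is $\nu(m)=\sum m_jN_j$. We put $\bar f=\sum\overline{f_m}z^{-m}$ and $|f|^2=f\bar f$. The Cauchy problem for $P$ with zero data is solved by
$$
\mathcal Gf(t)=\sum_m\Big(\int_0^tG_{\nu(m)}(t,s)f_m(s)\,ds\Big)z^m.
$$
For $0<t\le1$ define
$$
\rho_j(t)=\tfrac12r_j(t)+\mu_j^2(4t_{j+1}-t)_++\mu_{j-2},\qquad \Phi(t)=\tfrac12\sum_{j\ge J}r_j(t),
$$
$$
\omega(m,t)=\sum_j|m_j|\rho_j(t),\qquad \|f\|_t=\sum_m|f_m|e^{\omega(m,t)}.
$$
Clearly $\|fh\|_t\le\|f\|_t\|h\|_t$ and $\|\bar f\|_t=\|f\|_t$. If $f$ depends on $t$, we write $\|f\|_t$ for $\|f(t)\|_t$. Observe that
$$
\rho_j\le g_j/2+3\mu_{j-1}\le\mu_j,\qquad \rho_j(t)=r_j(t)/2+\mu_{j-2}\ \text{ for }t\ge t_j. \tag{1.5}
$$

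**Lemma 1.4.** $\displaystyle\|\mathcal Gf\|_t\le\int_0^te^{\Phi(s)-\Phi(t)}\|f\|_s\,ds.$

*Proof.* By Lemma 1.2 it suffices to show that $p_{\nu(m)}\le-\partial_t(\omega(m,t)+\Phi(t))$ for almost every $t$. Let $j\ge J$ be the least index with $t>4t_{j+1}$, and write $\sum_{k\ge j}m_kN_k=\kappa N_j$. Then $\kappa\equiv m_j$ modulo $b^4$.

If $p_{\kappa N_j}(t)\ne0$, then $0<\kappa N_j<t^{-4}<N_{j+1}/16$. So $0<\kappa<b^4/16$, which forces $\kappa\le|m_j|$. In all cases (1.1) gives
$$
p_{\nu(m)}\le|m_j|^{1/2}p_{N_j}+\sum_{k<j}|m_k|\mu_k^2\le\frac{1+|m_j|}2\,p_{N_j}+\sum_{k<j}|m_k|\mu_k^2.
$$
To conclude, note that all the $\rho_k$ are nonincreasing, that $-\Phi'$ and $-\rho_j'$ are at least $p_{N_j}/2$, and that $-\rho_k'\ge\mu_k^2$ for $k<j$. $\square$

We now define the waves. For $J\le l\le j$ let
$$
n_{lj}=N_l+\dots+N_j,\qquad\text{so that}\qquad n_{l,j+1}-N_{j+1}=n_{lj}.
$$
We have $0\le n_{lj}-N_j\le2N_{j-1}$, and $p_{n_{lj}}=p_{N_j}=0$ for $t\ge1/\mu_j$. Therefore (1.1) gives
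$$
R_{n_{lj}}=r_j+O(\mu_{j-2}). \tag{1.6}
$$
Let $K_{lj}\ge e^{g_j-3\mu_{j-1}}$ be given by Lemma 1.3 with $\mu=\mu_j$ and $n=n_{lj}$. Define positive amplitudes by
$$
A_{jj}=e^{-g_{j-1}/4},\qquad K_{lj}\,A_{l,j+1}\,A_{j+1,j+1}=A_{lj}\quad(J\le l\le j). \tag{1.7}
$$
By induction on $j$ all of them are at most $1$, and
$$
A_{l,j+1}\le\exp(-3g_j/4+3\mu_{j-1}),\qquad l\le j. \tag{1.8}
$$
With $\chi_j$ the characteristic function of $[t_j,1]$, set for $j\ge J$
$$
U_j=\sum_{l=J}^jA_{lj}\,\phi_{n_{lj}}(t)\,z_l\cdots z_j,\qquad V_j=\mathcal G\big(\chi_{j+1}|U_{j+1}|^2\big).
$$
The amplitudes were chosen so that $V_j$, the response to $U_{j+1}$, reproduces $U_j$.

**Lemma 1.5.** *For $j\ge J$ and $0<t\le1$,*
$$
\begin{aligned}
\|U_j\|_t&\le\exp\big(-r_j(t)/2-g_{j-1}/4+O(\mu_{j-2})\big)&&\text{if }t\ge t_j,\\
\|V_j\|_t&\le\exp\big(-\Phi(t)+O(\mu_{j-1})\big),\\
\|V_j-U_j\|_t&\le\exp\big(-g_j/2+O(\mu_{j-1})\big)&&\text{if }t\ge t_j.
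\end{aligned}
$$

*Proof.* By Lemma 1.2 and (1.6), $|\phi_{n_{lj}}|\le\exp(-r_j+O(\mu_{j-2}))$. For $t\ge t_j$, (1.5) shows that the weight $e^\omega$ of $z_j$ is $\exp(r_j/2+\mu_{j-2})$. The weight of $z_l\cdots z_j$, $l<j$, is at most $\exp(r_j/2+g_{j-1}/2+O(\mu_{j-2}))$. The first estimate now follows from (1.7) and (1.8).

For $s\ge t_{j+1}$ we have $\Phi(s)\le r_{j+1}(s)/2+g_j/2+O(\mu_{j-1})$, so $e^{\Phi(s)}\|U_{j+1}\|_s^2\le e^{O(\mu_{j-1})}$. Lemma 1.4 gives the second estimate.

For the third, expand $U_{j+1}\overline{U_{j+1}}$ as a sum over pairs $(l,l')$. The factors $\phi_n$ that occur are bounded by a power of $\mu_{j+1}$. There are three kinds of pairs.

**Case 1:** $l\le j$, $l'=j+1$. The monomial is $z_l\cdots z_j$, with weight $\exp(r_j/2+O(\mu_{j-1}))$. The product of the amplitudes is at most $e^{-g_j+3\mu_{j-1}}$. By Lemma 1.3 and (1.7), the contribution to $V_j$ is the $l$-th term of $U_j$ plus an error. By (1.4) and (1.6), the norm of that error is at most
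$$
\exp\Big(-g_j+\big(g_j/2-r_j(t)\big)+r_j(t)/2+O(\mu_{j-1})\Big).
$$

**Case 2:** $l=j+1$, $l'\le j$. The amplitudes and the weight are as in Case 1. The frequency is negative, so $|G_\nu|\le1$. The contribution has norm at most $\exp(-g_j+r_j(t)/2+O(\mu_{j-1}))$.

**Case 3:** $l,l'\le j$ or $l=l'=j+1$. The monomial involves only $z_k$ with $k<j$, with exponents $0,\pm1$. Its weight and $|G_\nu|$ are therefore at most $e^{O(\mu_{j-1})}$. The product of the amplitudes is at most $\exp(-g_j/2+O(\mu_{j-1}))$.

Each of the $O(j^2)$ contributions obeys the required bound. $\square$

## 2. End of the proof of Theorem 1.1

Fix $b$ so large that $3\mu_{k-1}$ and each error $O(\mu_{k-1})$ in Lemma 1.5 are at most $g_k/100$. Then take $J$ large and put $T=t_J\le1/8$. On $(0,T)$ we use the approximate solution $v=\sum_{k\ge J}V_k$, whose error is
$$
E=|v|^2-\sum_{k>J}\chi_k|U_k|^2.
$$

Let $t_{j+1}\le t<t_j$ with $j\ge J$. Then $V_k(t)=0$ for $k<j$, so
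$$
v=V_j+U_{j+1}+Y,\qquad Y=(V_{j+1}-U_{j+1})+\sum_{k\ge j+2}V_k. \tag{2.1}
$$
From (1.4),
$$
0.15\,g_j\le\Phi(t)\le r_{j+1}(t)/2+g_j\le g_{j+1}/4+g_j.
$$
From Lemma 1.5,
$$
\|V_j\|_t\le e^{-\Phi(t)+0.01g_j}\le e^{-0.14g_j},\qquad \|U_{j+1}\|_t\le e^{-r_{j+1}(t)/2-0.24g_j},
$$
$$
\|Y\|_t\le e^{-g_{j+1}/5},\qquad \sum_{k\ge j+2}\|U_k\|_t^2\le e^{-2g_{j+1}/5}.
$$
In particular $\|v\|_t\le3e^{-0.14g_j}\le1$. The term $|U_{j+1}|^2$ cancels in $E$, leaving
$$
E=|V_j|^2+2\operatorname{Re}\big(\overline{V_j}(U_{j+1}+Y)\big)+2\operatorname{Re}\big(\overline{U_{j+1}}\,Y\big)+|Y|^2-\sum_{k\ge j+2}|U_k|^2.
$$
Since $g_{j+1}\ge10g_j$ and $J$ is large,
$$
e^{\Phi(t)}\|E\|_t\le5e^{-0.13g_j}+2e^{g_j-g_{j+1}/5}+2e^{g_j-0.15g_{j+1}}\le1. \tag{2.2}
$$

Consider the Banach space of series $w$ with continuous coefficients on $(0,T)$ and finite norm $\sup_te^{\Phi(t)}\|w\|_t$, and the map
$$
w\longmapsto\mathcal G\big(E+v\bar w+\bar vw+|w|^2\big).
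$$
By Lemma 1.4 and (2.2), it sends the closed unit ball into the ball of radius $4T$, and has Lipschitz constant at most $4T\le1/2$ there. Let $w$ be its fixed point and put $u=v+w$. Dominated convergence in each coefficient gives $v=\mathcal G(\sum_{k>J}\chi_k|U_k|^2)$. Hence
$$
u=\mathcal G(|u|^2).
$$
On $[t_{j+1},t_j)$ we have $\|u\|_t\le4e^{-0.14g_j}$, so $\|u\|_t\le4e^{-c/t}$ on $(0,T)$ for some $c>0$.

Now substitute $z_j=e^{iN_jx}$. This respects products and conjugation, and we keep the name $u$ for the resulting function $\sum u_n(t)e^{inx}$. Since $\omega(m,t)\ge\sum|m_j|\mu_{j-2}\ge b^{-2}|\nu(m)|^{1/4}$,
$$
\sum_n|u_n(t)|\exp\big(b^{-2}|n|^{1/4}\big)\le4e^{-c/t}.
$$
Thus $u$ is continuous and of class $G^4$ in $x$. Its Fourier coefficients satisfy
$$
u_n''=q_nu_n+(|u|^2)_n,\qquad u_n(0)=u_n'(0)=0.
$$
Integrating this equation once, and then differentiating it repeatedly, we get $|u_n^{(l)}(t)|\le C_{kl}(1+|n|)^{-k}e^{-c/t}$ for all $k,l$. So the extension of $u$ by zero to $t\le0$ is smooth and satisfies (1) and (2).

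To prove (3), take $s_j=1/\mu_{j+1}\in[t_{j+1},t_j)$ and use (2.1). By Lemma 1.2 the term of $U_{j+1}(s_j)$ with $l=j+1$ has modulus at least $e^{-g_j/4}$. By (1.8) the other terms add up to at most $e^{-g_j/2}$. Moreover,
$$
\Phi(s_j)\ge r_j(s_j)/2\ge(g_j-\mu_{j-1})/2\ge0.49\,g_j,
$$
so each of $V_j$, $Y$, $w$ is bounded by $e^{-0.48g_j}$ at $t=s_j$. Consequently, for every $x$,
$$
|u(x,s_j)|\ge e^{-g_j/4}-4e^{-0.48g_j}>0.
$$

We turn to the converse. We may assume $1<\sigma<4$, $a<\pi$ and $T\le1$. Take $G^\sigma$ cutoff functions $\chi,\tilde\chi$ supported in $(-a,a)$, with $\chi=1$ on $[-a/2,a/2]$ and $\tilde\chi=1$ on the support of $\chi$. Extend $v=\chi u$, $B=\tilde\chi\bar u$ and $f=[P,\chi]u$ periodically in $x$. Then $v=\mathcal G(Bv+f)$, where $\mathcal G$ now acts on ordinary Fourier series.

The function $\min(|n|^{1/2},t^{-2})$ dominates $p_n(t)$, is subadditive in $n$, and has integral at most $2|n|^{1/4}$ over $[0,1]$. The norm
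$$
|h|_t=\sum_n|h_n|\exp\int_t^1\min(|n|^{1/2},s^{-2})\,ds
$$
is therefore submultiplicative and satisfies $|\mathcal Gh|_t\le\int_0^t|h|_s\,ds$. Since $\sigma<4$, it is bounded on $v$, $B$ and $f$. Iteration gives the uniformly convergent expansion
$$
v=\sum_{k\ge0}(\mathcal GB)^k\mathcal Gf.
$$
The function $f$ vanishes on $D=\{|x|<a/2-t^3/3\}$. Suppose a smooth $h$ with bounded norm vanishes on $D$. Then $\mathcal Gh$ is the uniform limit of the solutions obtained by cutting $h$ off near $t=0$. These vanish on $D$, because $P$ is strictly hyperbolic with speeds $\pm t^2$ for $t>0$. Hence every term of the expansion vanishes on $D$, and so does $u$. $\square$

**Corollary 2.1.** *Let $A=\partial_t^2-t^4\partial_x^2$. The real equation*
$$
A^2w+w_{xx}=(Aw)^2+w_x^2
$$
*has a real $C^\infty$ solution that vanishes for $t\le0$ but in no neighborhood of the origin.*

*Proof.* Write the solution of Theorem 1.1 as $u=\alpha+i\beta$, so that
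$$
A\alpha-\beta_x=\alpha^2+\beta^2,\qquad A\beta+\alpha_x=0.
$$
Define $w$ by $w_{tt}=\alpha-t^4\beta_x$ and $w=0$ for $t\le0$. Then $(w_x+\beta)_{tt}=\alpha_x+A\beta=0$, so $w_x=-\beta$ and $Aw=\alpha$. The first identity is now the required equation, and $u=Aw-iw_x$ shows that $w$ is nonzero near the origin. $\square$

Adding variables on which nothing depends gives examples in every higher dimension. We do not know whether a real scalar equation of order two or three in the plane can behave in this way.

## 3. Uniqueness at an equilibrium

The construction above relies on the variable coefficient $t^4$. When the linearization has constant coefficients, nothing similar can happen in two variables, and analyticity plays no role.

**Theorem 3.1.** *Let $F$ be a $C^\infty$ map from a neighborhood of the origin in $\mathbb R^d\times\mathbb R^d$ to $\mathbb R^d$ with $F(0,0)=0$. If $u\in C^\infty((-a,a)\times[0,T))$ satisfies*
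$$
u_t=F(u,u_x),\qquad u(x,0)=0,
$$
*then $u=0$ on $(-\delta,\delta)\times[0,\delta)$ for some $\delta>0$.*

We need a Carleman estimate that holds for characteristics of any multiplicity.

**Lemma 3.2.** *Let $Q(\zeta,\eta)$ be a polynomial of degree $d$ in which $\zeta^d$ has coefficient $1$. There are $\epsilon,C>0$ such that, with $\varphi=-t+t^2/2-\epsilon x^2/2$,*
$$
\|e^{\tau\varphi}v\|_{L^2}\le C\|e^{\tau\varphi}Q(\partial_t,\partial_x)v\|_{L^2},\qquad v\in C_c^\infty(\mathbb R^2),\quad\tau\ge1.
$$

*Proof.* Let $0<\epsilon\le1$, $\rho=\sqrt\tau$ and $\kappa=\epsilon\tau$. The constants $c,C$ below depend only on $Q$.

Write $Q=\prod_k(\zeta-\lambda_k(\eta))$. The roots are $O(1+|\eta|)$ and are locally holomorphic for large $|\eta|$. By Cauchy's estimate their derivatives are bounded outside some disc. It follows that the roots at any two points $\eta,\eta'\in\mathbb C$ can be numbered so that
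$$
|\lambda_k(\eta)-\lambda_k(\eta')|\le C(1+|\eta-\eta'|).
$$
Indeed, if the segment $[\eta,\eta']$ misses the disc we continue the roots along it, and otherwise any numbering will do. Thus
$$
W(\zeta,\eta)=\prod_k\big(|\zeta-\lambda_k(\eta)|+\rho\big)\ge\max(1,|Q(\zeta,\eta)|)
$$
changes by at most a factor $C$ when $\zeta$ and $\eta$ move by at most $4\rho$. Also, if $r\in[1/2,1]$ is chosen at distance at least $1/(4d+4)$ from all the numbers $|\zeta-\lambda_k(\eta)|/\rho$, then
$$
|Q(\zeta+\rho s,\eta)|\ge cW(\zeta,\eta)\qquad\text{for }|s|=r. \tag{3.1}
$$

Consider the entire function and the weight
$$
h(\zeta,z)=\iint e^{-\zeta(t-1)-\kappa(z-x)^2}v(x,t)\,dx\,dt,\qquad \Psi=\frac{(\operatorname{Re}\zeta)^2}{2\tau}+\kappa|z|^2.
$$
Apply Plancherel's theorem in $\operatorname{Im}\zeta,\operatorname{Im}z$ and then compute the Gaussian integrals in the real parts. This shows that $\int_{\mathbb C^2}|h|^2e^{-2\Psi}$ equals $\|e^{\tau\varphi}v\|_{L^2}^2$ times a positive factor independent of $v$. The transform of $Q(\partial_t,\partial_x)v$ is $f=Q(\zeta,\partial_z)h$.

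Fix $(\zeta_0,z_0)$ and put $\eta_0=2\kappa\bar z_0$, $W_0=W(\zeta_0,\eta_0)$. Use the variables $(s,y)$ given by $\zeta=\zeta_0+\rho s$, $z=z_0+y/\sqrt\kappa$. Let $h_0,f_0$ be the products of $h,f$ with
$$
\exp\big(-\Psi(\zeta_0,z_0)-s\operatorname{Re}\zeta_0/\rho-2\sqrt\kappa\,\bar z_0y\big).
$$
On the bidisc $\Delta=\{|s|,|y|\le2\}$ their moduli are comparable to $|h|e^{-\Psi}$ and $|f|e^{-\Psi}$, and
$$
f_0=Q(\zeta_0+\rho s,\ \eta_0+\sqrt\epsilon\,\rho\,\partial_y)h_0.
$$
Expand $Q$ in its second argument. Cauchy's estimates for $Q$ and for $h_0$ give, when $|s|\le1$,
$$
|Q(\zeta_0+\rho s,\eta_0)h_0(s,0)|\le C\|f_0\|_{L^2(\Delta)}+C\sqrt\epsilon\,W_0\|h_0\|_{L^2(\Delta)}.
$$
By (3.1) and the maximum principle, $W_0|h_0(0,0)|$ obeys a bound of the same form. So $H=W(\zeta,2\kappa\bar z)|h|e^{-\Psi}$ satisfies
$$
H(\zeta_0,z_0)^2\le C\int_\Delta\big(|f|^2e^{-2\Psi}+\epsilon H^2\big),
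$$
the integral being taken in $(s,y)$. Integrate over $(\zeta_0,z_0)\in\mathbb C^2$. The integral of $H^2$ is finite, because $|h|e^{-\Psi}$ decreases rapidly, so for small $\epsilon$ the last term is absorbed. Since $W\ge1$, the lemma follows. $\square$

*Proof of Theorem 3.1.* The equation shows inductively that $u$ is flat on $t=0$, and we extend it by zero. Write
$$
F(u,u_x)=A_0u+A_1u_x+B(u,u_x),
$$
where $B$ vanishes to second order at the origin. Let $Q=\det(\zeta I-A_1\eta-A_0)$. Applying the adjugate matrix of operators to the system, we obtain near the origin
$$
|Q(\partial_t,\partial_x)u|\le C\sum_{|\alpha|\le d}|\partial^\alpha u|^2. \tag{3.2}
$$
Let $v=\chi u$, where $\chi$ is a cutoff function with small support that equals $1$ near the origin, and let $I(\tau)=\|e^{\tau\varphi}v\|_{L^2}$. We may assume $v\not\equiv0$. On the support of $v$ we have $t\ge0$ and $\varphi\le-t/2-\epsilon x^2/2$. Hence $I(\tau)=O(\tau^{-k})$ for every $k$, by flatness. Also, Lemma 3.2 and (3.2) give, for some $c_0>0$,
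$$
I(\tau)\le C\sum_{|\alpha|\le d}\sup\big(e^{\tau\varphi}|\partial^\alpha v|^2\big)+Ce^{-2c_0\tau}.
$$

The square makes up for the lost derivatives. Let $X\in\operatorname{supp}v$ and $D=e^{-2\tau\varphi(X)/3}I(2\tau/3)$. On a disc of radius $r\le1/\tau$ about $X$, the $L^2$ norm of $v$ is at most $CD$. Comparison with the Taylor polynomial of degree $4d+2$ yields
$$
|\partial^\alpha v(X)|\le C\big(r^{-d-1}D+r^{3d+3}\big),\qquad|\alpha|\le d.
$$
If $D<1$, the choice $r=D^{1/(4d+4)}/\tau$ gives $|\partial^\alpha v(X)|\le C\tau^{d+1}D^{3/4}$. If $D\ge1$ this bound is trivial. Therefore
$$
I(\tau)\le C\tau^{2d+2}I(2\tau/3)^{3/2}+Ce^{-2c_0\tau}.
$$
The function $\tilde I(\tau)=\tau^{4d+6}I(\tau)$ tends to zero, and for large $\tau$ it satisfies
$$
\tilde I(\tau)\le\max\big(\tilde I(2\tau/3)^{3/2},\,e^{-c_0\tau}\big).
$$
Choose a large $\tau_0$ with $\tilde I(\tau_0)<1$, and then $c\in(0,c_0]$ with $\tilde I(\tau_0)\le e^{-c\tau_0}$. By induction, $\tilde I(\tau)\le e^{-c\tau}$ for $\tau=(3/2)^k\tau_0$, $k\ge0$. So $v=0$ on $\{\varphi>-c\}$, which is a neighborhood of the origin. $\square$

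**Example.** In terms of the real vector fields $L_\pm=\partial_t\pm t^2\partial_x$, equation (0.2) reads
$$
L_-u=v,\qquad L_+v=-(i+2t)u_x+|u|^2.
$$
Treating $t$ as an unknown $\theta$, we get the autonomous polynomial system
$$
\theta_t=1,\qquad u_t=\theta^2u_x+v,\qquad v_t=-\theta^2v_x-(i+2\theta)u_x+|u|^2
$$
for five real functions. By Theorem 1.1 it has two distinct smooth solutions with zero data, namely $(t,0,0)$ and $(t,u,L_-u)$. Thus Theorem 3.1 is false without the hypothesis $F(0,0)=0$.

## Appendix

*Proof of Lemma 1.3.* Since $t''<n^{-1/4}$, the function $\phi_n$ is positive and increasing on $[0,t'']$. Let $\psi$ be the solution of $v''=q_nv$ given there by $\psi(s)=\phi_n(s)\int_s^{t''}\phi_n^{-2}$, and put
$$
K=\int_{t'}^{t''}\psi\,\phi_N\,\phi_{N+n}\,ds.
$$
The Wronskian $\phi_n'\psi-\phi_n\psi'$ equals $1$ and $\psi(t'')=0$, so
$$
G_n(t,s)=\phi_n(t)\psi(s)+G_n(t,t'')\frac{\phi_n(s)}{\phi_n(t'')}.
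$$
Use this identity for $s\le t''$. By Lemma 1.2, its last term is bounded by $e^{R_n(t'')-R_n(t)}$, and so is $G_n(t,s)$ for $t''\le s\le t$. Since $|\phi_N\phi_{N+n}|\le18N$, the stated error estimate follows.

It remains to bound $K$ from below. From now on constants may depend on $b$. We use the variable $\tau=\mu t$ and denote $d/d\tau$ by a dot. The equation for the frequency $\lambda\mu^4$ becomes
$$
\ddot v=\mu^2Q_\lambda v,\qquad Q_\lambda(\tau)=\lambda-\tau^4\lambda^2.
$$
Put $\Lambda=b^4$, $\beta=n/\mu^4\in[1,2]$ and
$$
\tau_*=(\Lambda+\beta)^{-1/4},\qquad\tau_1=(\Lambda+\beta/2)^{-1/4}.
$$
Then $1/(2b)<\tau_*<\tau_1<1/b$ and $\tau_1-\tau_*\ge c$. With $f=\phi_{N+n}$ and $H=\psi\phi_N$ we have
$$
\mu K=\int_{1/(2b)}^{1/2}Hf\,d\tau.
$$
The integrand is positive up to $\tau_*$, which is the turning point of $f$. We discard that part of the integral.

We first study $H$. We have $Q_\beta\ge c$ on $[0,1/2]$ and $Q_\Lambda\ge c$ on $[0,\tau_1]$. On these intervals, for $\phi=\phi_n$ and $\phi=\phi_N$ respectively, $y=\dot\phi/\phi-\mu\sqrt Q$ is nonnegative and satisfies
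$$
\dot y=-y^2-2\mu\sqrt Q\,y-\mu\frac{d}{d\tau}\sqrt Q,\qquad y(0)=0.
$$
Hence $y=O(1)$. For $\tau\le\tau_1$ it follows that
$$
\mu\psi\phi_n=\int_\tau^{1/2}\exp\Big(-2\int_\tau^{s}\big(\mu\sqrt{Q_\beta}+O(1)\big)\Big)ds=\frac1{2\mu\sqrt{Q_\beta(\tau)}}+O(\mu^{-2}). \tag{a.1}
$$
Thus $\dot\psi/\psi=\dot\phi_n/\phi_n-(\mu\psi\phi_n)^{-1}=-\mu\sqrt{Q_\beta}+O(1)$, and
$$
\dot H/H=\mu\big(\sqrt{Q_\Lambda}-\sqrt{Q_\beta}\big)+O(1)\qquad\text{on }[0,\tau_1].
$$
The identity $Q_\Lambda-Q_\beta=(\Lambda-\beta)(1-\tau^4/\tau_*^4)$ shows that
$$
-C(\tau-\tau_*)\le\sqrt{Q_\Lambda}-\sqrt{Q_\beta}\le-c(\tau-\tau_*)\qquad\text{on }[\tau_*,\tau_1]. \tag{a.2}
$$
Let $k=-\mu^2Q_{\Lambda+\beta}$ and $\ell=\dot k(\tau_*)^{-1/3}$, which is comparable to $\mu^{-2/3}$. By (a.2), $H(\tau_*+\ell s)/H(\tau_*)\to1$ as $\mu\to\infty$, uniformly for bounded $s\ge0$. Moreover, for large $\mu$ the function $H$ is positive and decreasing on $[\tau_*+\ell,\tau_1]$.

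Next we study $f$. The function $\tilde f(s)=f(\tau_*+\ell s)/f(\tau_*)$ satisfies
$$
\tilde f''=-(s+O(\ell s^2))\tilde f,\qquad \tilde f(0)=1,\qquad 0<\tilde f\le1\ \text{ on }[-\tau_*/\ell,0].
$$
So $\tilde f'(0)$ is bounded, and every limit of $\tilde f$ as $\mu\to\infty$ solves $v''=-sv$ and is bounded for $s\le0$. Therefore $\tilde f(s)\to\operatorname{Ai}(-s)/\operatorname{Ai}(0)$ locally in $C^1$, uniformly in $\beta$. For fixed $S\ge1$ and $\tau_S=\tau_*+\ell S$ we obtain
$$
\int_{\tau_*}^{\tau_S}Hf\,d\tau=\ell\,(Hf)(\tau_*)\Big(\frac1{\operatorname{Ai}(0)}\int_0^S\operatorname{Ai}(-s)\,ds+o(1)\Big).
$$
Recall that $\operatorname{Ai}(0)>0$ and $\int_0^\infty\operatorname{Ai}(-s)\,ds=2/3$ ([O, §9.10]).

By (1.3) and the convergence of $\tilde f$, we have $|\dot f|\le C\sqrt k\,f(\tau_*)$ for $\tau\ge\tau_*+\ell$. By convexity, $k(\tau_S)\ge S\ell^{-2}$. Writing $f=-\ddot f/k$ and integrating by parts, we get for $\tau_S\le\xi\le\tau_1$
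$$
\Big|\int_{\tau_S}^\xi f\,d\tau\Big|\le Cf(\tau_*)k(\tau_S)^{-1/2}\le CS^{-1/2}\ell f(\tau_*),
$$
with $C$ independent of $S$. The second mean value theorem now bounds $|\int_{\tau_S}^{\tau_1}Hf\,d\tau|$ by $CS^{-1/2}\ell\,(Hf)(\tau_*)$. Fix $S$ large, and then take $\mu$ large. Using (a.1) and Lemma 1.2, we find
$$
\int_{\tau_*}^{\tau_1}Hf\,d\tau\ge c\,\ell\,(Hf)(\tau_*)\ge c\,\mu^{-5}e^{\Theta(\tau_*)},
$$
where $\Theta(\tau)=(R_n-R_N-R_{N+n})(\tau/\mu)$.

On $[\tau_1,1/2]$ we have $0\le\psi\le1/\phi_n$, so $|Hf|\le18Ne^\Theta$. On $[\tau_*,1/2]$,
$$
\dot\Theta=\mu\big(\sqrt{(Q_\Lambda)_+}-\sqrt{Q_\beta}\big)\le0,
$$
and (a.2) gives $\Theta(\tau_1)\le\Theta(\tau_*)-c\mu$. The integral over $[\tau_1,1/2]$ is therefore negligible, and $K\ge c\mu^{-6}e^{\Theta(\tau_*)}$.

Finally, let $t_*=\tau_*/\mu<1/(b\mu)$. Then $R_{N+n}(t_*)=0$ and $R_n(t_*)\ge\gamma\mu-\sqrt n/(b\mu)$. By (1.1), $p_N\le\sqrt n$ for $t\ge t_*$, so $R_N(t_*)\le\sqrt n/(b\mu)$. Hence $\Theta(\tau_*)\ge\gamma\mu-2\sqrt2\,\mu/b$. Since $2\sqrt2<3$, we conclude that $K\ge\exp(\gamma\mu-3\mu/b)$ for large $\mu$. $\square$
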